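\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calC}{\mathcal{C}}

\title{Dynamic Carpooling by One Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully-dynamic carpooling, an adaptive adversary inserts and deletes edges of an $n$-vertex graph, and we must keep the edges oriented so that every vertex has nearly equal in-degree and out-degree. Efron, Patel and Stein showed that a deterministic algorithm can maintain discrepancy $3$ with worst-case recourse $O(\log^2 n)$.

We give a shorter proof, with no reduction to graphs of high girth. It uses a single lemma about breadth-first search that holds in every directed graph. The same lemma also yields discrepancy $2$ with amortized recourse $O(\log n)$.
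\end{abstract}

\section{Introduction}

The graphical carpooling problem asks for an orientation $H$ of a graph $G$ with small \emph{discrepancy} $\max_v |\deg_H^+(v)-\deg_H^-(v)|$. An edge is a ride shared by two people, its direction says who drives, and the discrepancy measures how unfair the schedule is.

The problem goes back to Fagin and Williams \cite{FW83} and Ajtai et al.\ \cite{AANRSW98}. Offline, discrepancy at most $1$ is always attainable. If $T$ edges arrive online and their directions are final, the best a deterministic algorithm can guarantee is $\Theta(\min\{T^{1/3},n\})$ \cite{AANRSW98,BPSS26}. Randomized algorithms do far better, but only against an oblivious adversary \cite{ALS21,KRR24}.

To handle adaptive adversaries, as well as deletions, Gupta et al.\ \cite{GGKKS22} allowed the algorithm \emph{recourse}: it may flip a few edges after each update. Using expander decompositions, they obtained polylogarithmic discrepancy and amortized recourse. Efron, Patel and Stein \cite{EPS24} then proved the following theorem, and theirs is the only earlier proof of it that we know. The purpose of this note is to simplify that proof.

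\begin{theorem}[\cite{EPS24}]\label{thm:main}
Fully-dynamic graphical carpooling has a deterministic algorithm with discrepancy at most $3$ and worst-case recourse $O(\log^2 n)$.
\end{theorem}

The proof in \cite{EPS24} stacks three dynamic algorithms. The first keeps out-degrees at most $2$ in a graph promised to have girth above $2\log n$. The second converts this into discrepancy $3$ under the same promise. The third enforces the promise by testing each new edge for a short cycle and setting such cycles aside. High girth is there to ensure that the search for a vertex of low out-degree does not reach any vertex twice.

Our observation is that reaching a vertex twice is just as good as finding a vertex of low out-degree. Reversing one of the two routes moves the surplus out-degree to that vertex and also creates a short \emph{directed} cycle through it. Setting this cycle aside removes the surplus. So one search, valid in every directed graph, supplies both the path and the cycle (Lemma~\ref{lem:bfs}). There is no girth to maintain, no separate test for cycles, and no promise problem to solve.

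We keep two ideas from \cite{EPS24}. One is to store short directed cycles and to reinsert a cycle's edges when it is broken. The other is to let each remaining edge be balanced by just one of its endpoints. Reversing paths to control out-degrees appears in Brodal and Fagerberg \cite{BF99}. That breadth-first search soon meets a short cycle or a vertex of low degree is classical, and is used for sinkless orientations \cite{GS17} and short cycle decompositions \cite{CGPSSW18}.

Since the lemma assumes nothing about the graph, it can also be applied directly to the orientation that we output. This gives a second result, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:amortized}
Fully-dynamic graphical carpooling has a deterministic algorithm with discrepancy at most $2$ and amortized recourse $O(\log n)$.
\end{theorem}

Our concern is recourse, and we make no attempt to optimize running times. For recent work on the related problem of maintaining orientations of low out-degree, see Hiken and Wein \cite{HW26}.

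\section{Preliminaries}

\textbf{Notation.} All graphs have a fixed vertex set $V$ of size $n$, and $\ell=\log_2(n+1)$. Parallel edges are allowed, so a cycle may have length $2$. Loops do not affect the discrepancy, so we ignore them. In a directed graph $D$, an arc $uv$ goes from its tail $u$ to its head $v$, and $\deg_D^+$ and $\deg_D^-$ denote out-degree and in-degree. Paths may have length $0$. Reversing a directed path from $u$ to $y$ transfers one unit of out-degree from $u$ to $y$ and changes no other out-degree. Arbitrary choices are made by any fixed rule.

\begin{definition}[Fully-Dynamic Graphical Carpooling]
The graph $G$ starts with no edges. In each \emph{update}, an adaptive adversary inserts or deletes one edge, and the algorithm responds with an orientation $H$ of the current graph. The discrepancy bound must hold for every response. The \emph{recourse} of an update is the number of surviving edges whose direction changes. A worst-case bound applies to each update, and an amortized bound applies to the average over the first $t$ updates, for every $t$.
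\end{definition}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Finding a Path to Reverse}

\begin{lemma}\label{lem:bfs}
For every directed graph $D$ and vertex $u$, there is a directed path $P$ of length at most $\ell$ from $u$ to some vertex $y$ such that either
\begin{enumerate}
\item[(a)] $\deg_D^+(y)\le 1$, or
\item[(b)] once $P$ is reversed, $y$ lies on a directed cycle $C$ of length at most $2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grow a breadth-first search tree from $u$ along outgoing arcs. Let $x$ be a shallowest vertex with fewer than two children, and let $d$ be its depth. The tree has at least $1+2+\dots+2^d$ vertices, so $d+1\le\ell$. If $\deg_D^+(x)\le1$, the tree path to $x$ satisfies (a).

Otherwise some arc $xy$ is not in the tree, and $y$ has depth at most $d+1$. Let $P$ be the tree path to $y$. Once $P$ is reversed, we can walk from $y$ up to the lowest common ancestor of $x$ and $y$, then down to $x$, and then along $xy$. This is a directed cycle of length at most $(d+1)+d+1\le2\ell$.
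\end{proof}

\subsection{Maintaining the Orientation}

We split the edges of $G$ between a family $\calC$ of edge-disjoint cycles and an auxiliary directed graph $D$. An edge of $D$ is \emph{owned} by its head in $D$. Its direction in the output $H$ may differ from its direction in $D$. We maintain the following invariants.
\begin{enumerate}
\item[(1)] Every cycle of $\calC$ has length at most $2\ell$ and is a directed cycle of $H$.
\item[(2)] Every vertex has out-degree at most $2$ in $D$.
\item[(3)] Among the edges that a vertex owns, the numbers entering and leaving it in $H$ differ by at most $1$.
\end{enumerate}

\begin{algorithm}[H]
\caption{Processing an Update}\label{alg:update}
\smallskip
\textsc{Insert}$(uv)$: Add the arc $uv$ to $D$ and $H$. Apply Lemma~\ref{lem:bfs} to $D$ and $u$, and reverse $P$ in $D$. In case (b), copy the directions of $C$ into $H$ and move $C$ from $D$ to $\calC$. Then \textsc{Rebalance}.

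\medskip
\textsc{Delete}$(e)$: If $e$ is in $D$, remove it and \textsc{Rebalance}. Otherwise remove the whole cycle of $\calC$ containing $e$, and \textsc{Insert} its other edges one at a time.

\medskip
\textsc{Rebalance}: While some vertex violates (3), flip in $H$ one of its owned edges that has the majority direction.
\smallskip
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The invariants give discrepancy at most $3$. Indeed, at any vertex the cycles of $\calC$ contribute $0$, its outgoing arcs in $D$ contribute at most $2$, and the edges it owns contribute at most $1$. They hold for the empty graph, and we check that Algorithm~\ref{alg:update} preserves them.

Invariant (1) holds by construction. For (2), removing edges does no harm, so consider \textsc{Insert}. The net effect on out-degrees of adding $uv$ and reversing $P$ is to raise $\deg_D^+(y)$ by one. In case (a) the result is at most $2$, and in case (b) removing $C$ undoes the increase.

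For (3), a flip in \textsc{Rebalance} lowers the difference at the edge's owner by $2$. It does not affect (3) elsewhere, since the edge has only one owner. Gaining or losing an owned edge changes a vertex's difference by $1$. Hence \textsc{Rebalance} restores (3) with at most one flip per gain or loss.

Finally we count flips. In \textsc{Insert}, the new edge causes one gain, each edge of $P$ causes one gain and one loss, and each edge of $C$ causes one loss and may itself be flipped. This makes at most $1+2\ell+4\ell=O(\log n)$ flips. A deletion either causes a single loss or makes fewer than $2\ell$ calls to \textsc{Insert}, each of which may also redirect the reinserted edge. Its recourse is therefore $O(\log^2 n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:amortized}}

For an amortized bound, we can dispense with owners as well.

\begin{proof}
Keep $\calC$ and $D$, drop invariants (2) and (3), and let $H$ always agree with $D$. Put $\delta(v)=\deg_D^+(v)-\deg_D^-(v)$, so that the discrepancy of $H$ is $\max_v|\delta(v)|$. An inserted edge joins $D$ with either direction. When an edge of a cycle in $\calC$ is deleted, the rest of that cycle returns to $D$ with its directions unchanged. After each update, while some $u$ has $|\delta(u)|\ge3$, we perform a \emph{repair}. Assume $\delta(u)\ge3$, reading all arcs backwards otherwise. Apply Lemma~\ref{lem:bfs} to $D$ and $u$, reverse $P$, and in case (b) move $C$ to $\calC$.

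Consider any moment during the repairs that follow update $t$. Each repair of type (b) so far created a cycle that is either still in $\calC$ or was destroyed by a deletion, and a deletion destroys at most one cycle. So the number of these repairs is at most the number of current edges plus the number of deletions. This sum equals the number of insertions, which is at most $t$.

Now let $\Phi=\sum_v\max\{0,|\delta(v)|-2\}$, which starts at $0$. An update raises $\Phi$ by at most $2$. A repair transfers two units of $\delta$ from $u$ to $y$, and so raises $\Phi$ by at most $1$. In case (a) we have $y\ne u$, since $\deg_D^+(u)\ge3$. Thus $y$ has an incoming arc on $P$ and at most one outgoing arc, so $\delta(y)\le0$ and the repair lowers $\Phi$ by at least $1$. As $\Phi\ge0$, there are at most $2t+t$ repairs of type (a). The repairs therefore terminate, and the first $t$ updates cost at most $4t\ell$ flips.
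\end{proof}

\end{document}
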